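\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{St}[Th]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\scalprod}[2]{\langle{#1},{#2}\rangle}
\newcommand{\Si}{{}_{\Sigma}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Stein's restriction problem for derivatives of the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma\subset\RR^d$ be a hypersurface with non-vanishing Gauss curvature, and let $f\in L_p(\RR^d)$ be a function whose Fourier transform vanishes on $\Sigma$ to order $k-1$. We ask when $\nabla^k\hat f$ has a trace in $L_q(\Sigma)$. For $k=0$ this is Stein's restriction problem. For $k\ge1$, Goldberg and Stolyarov answered the question for $q=2$. We obtain three results.
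\begin{itemize}
\item For every $q\ge2$, the trace exists if and only if $2k+\frac{d+1}{p'}\le\frac{d-1}{q}$.
\item On positively curved surfaces this condition stays sufficient, up to the endpoint, in a range of $q<2$. In particular, the trace is locally integrable for $p<\frac{2d}{d+1+4k}$.
\item The natural analog of Stein's conjecture is false on every curved hypersurface. The obstruction comes from waves that focus several times. For $p=1$ on a paraboloid we find the exact range of $k$ and $q$.
\end{itemize}
The main tool is a decomposition of $\nabla^k\hat f$ according to the lifetimes of its wave packets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview of the problem}
Throughout, $\Sigma$ is a closed smooth embedded hypersurface in $\RR^d$ with non-zero principal curvatures, $k\ge1$ is an integer, $p\in[1,2]$, and $q\in[1,\infty)$. Let $\Si L_p^k$ be the closure in $L_p(\RR^d)$ of the set of Schwartz functions $f$ such that $\nabla^l\hat f=0$ on $\Sigma$ for all $l<k$. We study the inequality
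\begin{equation}\label{Main}
\|\nabla^k\hat f\|_{L_q(K)}\lesssim_K\|f\|_{L_p(\RR^d)},\qquad f\in\Si L_p^k,
\end{equation}
required for all compact sets $K\subset\Sigma$. It suffices to check it on the Schwartz functions above; the trace is then defined by continuity. Translating $f$ shows that no such estimate holds without the vanishing assumption.

The following quantities govern the answer:
\begin{gather*}
\beta_p=(d-1)\Big(\frac1p-\frac12\Big),\qquad \sigma_p=\beta_p-\frac1{p'},\qquad \kappa_p=\beta_p-\frac2{p'},\\
\Gamma=\frac{d-1}{q}-\frac{d+1}{p'}-2k.
\end{gather*}
The Knapp example shows that \eqref{Main} requires $\Gamma\ge0$. The surface measure example requires $k\le\sigma_p$, with strict inequality if $p>1$. For $k=0$, Stein's restriction conjecture asserts that these two conditions suffice. A proof for the sphere in $\RR^3$ was recently announced in \cite{OpenAI}; see \cite{Wang} for an account of the announced results in higher dimensions. We do not use these results.

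Goldberg and Stolyarov \cite{GS}, building on \cite{Goldberg}, proved that \eqref{Main} holds with $q=2$ exactly when $2k\le\kappa_p$. They also showed that the trace exists in a Sobolev space of negative order whenever $k<\sigma_p$. Their method expands the square of a Hilbert space norm, and they leave other values of $q$ aside. The later papers \cite{GoldbergLau,LSWW}, on fractional derivatives and on an endpoint weighted estimate, also work with norms based on $L_2$.

These results parallel the case $k=0$ so closely that one expects \eqref{Main} to hold whenever
\begin{equation}\label{Guess}
\Gamma\ge0\qquad\text{and}\qquad k<\sigma_p.
\end{equation}
We show that this is true for $q\ge2$ and somewhat beyond, and false in general. On the elliptic paraboloid, the largest order of a derivative with an integrable trace is about \emph{half} of what \eqref{Guess} predicts.

\subsection{Statement of results}
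\begin{Th}\label{Above}
Let $q\ge2$. The inequality \eqref{Main} holds if and only if $\Gamma\ge0$.
\end{Th}

For example, if $d\ge5$, $f\in\Si L_1^1$, then $\nabla\hat f$ is locally in $L_{\frac{d-1}{2}}(\Sigma)$, and the exponent is sharp. For even integers $q$, the theorem follows from \cite{GS} applied to the convolution powers of $f$. The other exponents do not follow by interpolation, because splitting a function destroys the vanishing condition.

\begin{Th}\label{Below}
Assume that at each point of $\Sigma$ all principal curvatures have the same sign. Let $q<2$. The inequality \eqref{Main} holds if
\begin{equation*}
\Gamma>0\qquad\text{and}\qquad 2k<\sigma_p.
\end{equation*}
\end{Th}

If $\frac1q\le\frac12+\frac1{(d-1)p'}$, then the second condition follows from the first. In this range the theorem is sharp up to the endpoint. With $q=1$ it gives integrable traces for $p<\frac{2d}{d+1+4k}$, whereas the $L_2$ theorem gives them for $p\le\frac{2d+2}{d+3+4k}$.

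The factor $2$ in front of $k$ is not a defect of the method.

\begin{Th}\label{Necessary}
Assume that \eqref{Main} holds.
\begin{enumerate}
\item For any $\Sigma$, we have $\Gamma\ge0$ and $2k\le\beta_p+2\Gamma$.
\item If $\Sigma$ is a paraboloid $\{\xi_d=\pm\xi_1^2\pm\dots\pm\xi_{d-1}^2\}$, then $2k\le\beta_p$.
\item If $k=1$, $d$ is odd, and $\Sigma$ is the unit sphere, then $2\le\beta_p$.
\item If $k=1$, $d$ is odd, and $\Sigma=\{\xi_d=\xi_1\xi_2+\dots+\xi_{d-2}\xi_{d-1}\}$, then $2\le\sigma_p$.
\end{enumerate}
\end{Th}

\begin{Cor}\label{Failure}
For every $\Sigma$ and every $k<\frac{d-1}{2}$, there are $p$ and $q$ with $\Gamma>0$ and $k<\sigma_p$ for which \eqref{Main} is false.
\end{Cor}

\begin{Cor}\label{POne}
Let $p=1$, and let $\Sigma$ and $k$ be as in item (2) or (3) of Theorem~\ref{Necessary}. Then \eqref{Main} holds if and only if $2k\max(q,2)\le d-1$.
\end{Cor}

Like the estimates in \cite{Goldberg,GS}, these results can be read as statements about the Helmholtz operator $P=\Delta+4\pi^2$.

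\begin{Cor}\label{Helmholtz}
Let $\Sigma$ be the unit sphere. In the ranges of Theorems~\ref{Above} and~\ref{Below}, the equation $P^ku=(g\,d\sigma)^\vee$ has a solution $u\in L_{p'}(\RR^d)$ for every $g\in L_{q'}(\Sigma)$. On the other hand, if $d=3$, there is $g\in L_\infty(\Sigma)$ for which $Pu=(g\,d\sigma)^\vee$ has no bounded solution.
\end{Cor}

We do not determine the whole range for $q<2$. On the elliptic paraboloid, what remains open is the line $\Gamma=0$ and the strip $\sigma_p\le2k\le\sigma_p+\frac1{p'}$. For other surfaces the gap is wider. Item (4) of Theorem~\ref{Necessary} shows that the threshold $\sigma_p$ of Theorem~\ref{Below} is the best that can hold for all curved surfaces, but we do not know whether Theorem~\ref{Below} is true for curvatures of different signs.

\subsection{Overview of proofs}
Let $k=1$ and think of the last coordinate as time. Then $f$ is a source in a dispersive equation. The vanishing of $\hat f$ says that every wave emitted by $f$ is absorbed later. The trace of $\partial_d\hat f$ is the sum of these waves, each multiplied by its lifetime.

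Fix a scale $H$. The waves that live for less than $H$ should contribute $O(H\|f\|_{L_1})$ to the supremum norm. The others should be small in $L_2$. Indeed, the squared norm of such a wave is the scalar product of what was emitted with what was absorbed, and the dispersive estimate applies to this product. The last observation is a form of the quadratic identity of \cite{Goldberg,GS}.

The difficulty is that the source may fill the time axis, so there may be no moment at which the past is well separated from the future. We overcome it by choosing this moment \emph{separately for each wave packet}. Two candidates for the moment turn out to be enough, so no logarithms are lost. This is done in Section~\ref{S3}, after the preparations of Section~\ref{S2}, and it yields Theorem~\ref{Above}.

In Section~\ref{S4} we use the fact that each long-lived packet meets the source at two distant times. This is a two-ends condition in the sense of Wolff \cite{Wolff}. We combine it with the refined decoupling theorem \cite{GIOW}. Wang and Wu \cite{WangWu} introduced such a combination in the case $k=0$, and our Lemma~\ref{Weighted} is a dual form of a weighted estimate of Carbery, Iliopoulou, and Wang \cite{CIW}.

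Section~\ref{S5} contains the counterexamples. The main one is based on the Talbot effect, whose use in related problems goes back to \cite{BBCRV,Bourgain}. We need a wave that focuses at $k+1$ times while its Fourier transform stays spread out. The routine localization argument is postponed to Section~\ref{S6}.

\section{Wave packets}\label{S2}

\subsection{Local form of the problem}
Put $n=d-1$, $x=(y,t)\in\RR^n\times\RR$, $\xi=(\zeta,\xi_d)$, and $e(z)=e^{2\pi iz}$. We write $\|\cdot\|_p$ for the $L_p$ norm.

By Section~\ref{S6}, we may work on a piece of $\Sigma$ that lies in the graph of a function $h\in C^\infty(\RR^n)$. The map $\nabla h$ is bi-Lipschitz, and all derivatives of $h$ of order at least two are bounded. Let $\psi\in C_0^\infty(\RR^n)$ be a cutoff to this piece, and set
\begin{gather*}
e_x(\zeta)=\psi(\zeta)\,e(-y\cdot\zeta-th(\zeta)),\\
\R_tg=\int_{\RR^n}g(y,t)\,e_{(y,t)}\,dy,\qquad \R g=\int_\RR\R_tg\,dt .
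\end{gather*}
Thus $\R g(\zeta)=\psi(\zeta)\hat g(\zeta,h(\zeta))$. We have to prove that $\|\R[t^kf]\|_q\lesssim\|f\|_p$ for Schwartz functions $f$ such that
\begin{equation}\label{Vanishing}
\R[\pi(t)f]=0\quad\text{for every polynomial $\pi$ of degree less than $k$.}
\end{equation}
The Stein--Tomas theorem \cite{Tomas,Stein} states that $\|\R g\|_2\lesssim\|g\|_p$ for $1\le p\le p_*$, where $p_*=\frac{2n+4}{n+4}$. Note that $\kappa_p\ge0$ if and only if $p\le p_*$.

\subsection{Frames and multipliers}
The letter $H$ always denotes a power of two, $H\ge1$. Fix a real function $\varphi\in C_0^\infty((-1,1)^n)$ with $\sum_{m\in\ZZ^n}\varphi(\cdot-m)^2=1$. For $\theta\in H^{-1/2}\ZZ^n$, let $\varphi_\theta(\zeta)=\varphi(H^{1/2}(\zeta-\theta))$. The \emph{frame of scale $H$ and center $\tau\in\RR$} consists of the packets
\begin{equation*}
\phi_T(\zeta)=2^{-\frac n2}H^{\frac n4}\varphi_\theta(\zeta)\,e(-v\cdot\zeta-\tau h(\zeta)),\qquad T=(\theta,v),\quad v\in\tfrac12H^{1/2}\ZZ^n.
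\end{equation*}
Fourier series on a cube give
\begin{equation}\label{Frame}
\sum_v\scalprod{G}{\phi_{\theta,v}}\phi_{\theta,v}=\varphi_\theta^2G,\qquad G\in L_2(\RR^n).
\end{equation}
So the packets form a Parseval frame; in particular, $\|\sum\gamma_T\phi_T\|_2^2\le\sum|\gamma_T|^2$. We keep only the $O(H^{n/2})$ values of $\theta$ for which $\supp\varphi_\theta$ meets $\supp\psi$. For $|t-\tau|\lesssim H$ and any $N$, integration by parts gives
\begin{equation}\label{Tube}
|\scalprod{e_x}{\phi_T}|\lesssim_NH^{-\frac n4}\rho_T(x)^{-N},\qquad \rho_T(x)=1+H^{-\frac12}|y-v+(t-\tau)\nabla h(\theta)|.
\end{equation}

A \emph{multiplier} is an operator $MG=\sum_Ta_T\scalprod{G}{\phi_T}\phi_T$ with $|a_T|\le1$. It is a contraction on $L_2$. On functions supported in $\supp\psi$, the identity is a multiplier in every frame. With $H$ fixed, we call a frame, or a multiplier in it, \emph{adapted} to an interval $I$ if its scale is $H$ or $2H$ and its center is within $10H$ of each point of $I$.

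If $M$ is adapted to $I$ and $t\in I$, then
\begin{equation}\label{Symbol}
Me_x(\zeta)=b(\zeta)\,e(-y\cdot\zeta-th(\zeta)),\qquad |\partial^\alpha b|\lesssim_\alpha H^{|\alpha|/2},
\end{equation}
where $b$ is supported in a fixed ball. Indeed, the derivative $\partial^\alpha$ of $\phi_T(\zeta)e(y\cdot\zeta+th(\zeta))$ is $O(H^{n/4+|\alpha|/2}\rho_T(x)^{|\alpha|})$, and \eqref{Tube} allows us to sum over $v$.

\subsection{The bilinear form}\label{s23}
Let $I$ and $I'$ be intervals of length at most $2H$ at distance $JH$ from each other, $J\ge1$. Fix a frame adapted to $I$ and a frame adapted to $I'$. For each $\theta\in H^{-1/2}\ZZ^n$, choose multipliers $M_\theta$ and $M'_\theta$ in these frames. Choose also a function $\chi_\theta$ supported in $\theta+[-2H^{-1/2},2H^{-1/2}]^n$ with $|\partial^\alpha\chi_\theta|\lesssim_\alpha H^{|\alpha|/2}$. For $g$ supported in $\RR^n\times I$ and $g'$ supported in $\RR^n\times I'$, put
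\begin{equation*}
B_\theta(g,g')=\scalprod{\chi_\theta M_\theta\R g}{M'_\theta\R g'}.
\end{equation*}
Our estimates are uniform in all these choices. Two special cases will be used. First, if $\chi_\theta=\varphi_\theta^2$ and the multipliers do not depend on $\theta$, then $\sum_\theta B_\theta=\scalprod{M\R g}{M'\R g'}$. Second, for a frame of scale $H$ adapted to $I$, the sum
\begin{equation}\label{Absolute}
\sum_v|\scalprod{\R g}{\phi_{\theta,v}}|\,|\scalprod{\R g'}{\phi_{\theta,v}}|
\end{equation}
has the form $B_\theta(g,g')$. To see this, let $M_\theta$ have suitable unimodular coefficients on the packets $(\theta,v)$ and zero coefficients elsewhere, let $M'_\theta$ be the identity, and let $\chi_\theta=1$ on $\supp\varphi_\theta$.

\begin{Le}\label{Dispersion}
For $1\le p\le2$,
\begin{equation*}
\sum_\theta|B_\theta(g,g')|\lesssim\int_I\int_{I'}|t-t'|^{-\beta_p}\|g(\cdot,t)\|_p\|g'(\cdot,t')\|_p\,dt'\,dt.
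\end{equation*}
\end{Le}
\begin{proof}
Fix $t$ and $t'$, and put $D=|t-t'|\ge H$. It suffices to bound the sum $\sum_\theta|\scalprod{\chi_\theta M_\theta\R_tg}{M'_\theta\R_{t'}g'}|$ for $p=2$ and $p=1$, and to interpolate. For $p=2$ we use the Cauchy--Schwarz inequality and the Plancherel theorem, noting that each packet contributes to $O(1)$ values of $\theta$.

For $p=1$ we need to show that $\sum_\theta|\scalprod{\chi_\theta M_\theta e_x}{M'_\theta e_{x'}}|\lesssim D^{-n/2}$. Insert a smooth partition of unity into cubes of side $D^{-1/2}$. Each cube meets the supports of $O(1)$ functions $\chi_\theta$. By \eqref{Symbol} and integration by parts, the cube centered at $\zeta_0$ contributes
\begin{equation*}
O\Big(D^{-\frac n2}\big(1+D^{-\frac12}|y-y'+(t-t')\nabla h(\zeta_0)|\big)^{-n-1}\Big).
\end{equation*}
The points $D^{1/2}\nabla h(\zeta_0)$ are uniformly separated, so the sum is $O(D^{-n/2})$.
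\end{proof}

A \emph{block} of length $H$ is an interval $[jH,(j+1)H)$, $j\in\ZZ$. We write $\one_I$ for the indicator of $\RR^n\times I$.

\begin{Le}\label{ST}
For each block $I$ of length $H$, let $M_I$ be a multiplier adapted to $I$ and let $|g_I|\le\one_I|g|$. Then
\begin{equation*}
\Big\|\sum_IM_I\R g_I\Big\|_\infty\lesssim\|g\|_1\qquad\text{and}\qquad\Big\|\sum_IM_I\R g_I\Big\|_2\lesssim\|g\|_p,\quad 1\le p\le p_*.
\end{equation*}
\end{Le}
\begin{proof}
The first bound follows from \eqref{Symbol}. For the second, expand the square. By the Stein--Tomas theorem, equal and adjacent blocks contribute at most $C\sum\|g_I\|_p^2\lesssim\|g\|_p^2$. For the other pairs, apply Lemma~\ref{Dispersion}, the inequality $\beta_p\ge\frac2{p'}$, and the Hardy--Littlewood--Sobolev inequality
\begin{equation}\label{HLS}
\iint|t-t'|^{-\frac{2}{p'}}A(t)A(t')\,dt\,dt'\lesssim\|A\|_{L_p(\RR)}^2,\qquad 1\le p<2.\qedhere
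\end{equation}
\end{proof}

\section{Proof of Theorem~\ref{Above}}\label{S3}

\subsection{Short and long waves}
Let $f$ be a Schwartz function satisfying \eqref{Vanishing}. The function
\begin{equation*}
G(\tau)=\int_{t<\tau}(\tau-t)^{k-1}\R_tf\,dt=-\int_{t>\tau}(\tau-t)^{k-1}\R_tf\,dt
\end{equation*}
decays rapidly in the supremum norm as $|\tau|\to\infty$, and
\begin{equation*}
W:=\int_\RR G(\tau)\,d\tau=\frac{(-1)^k}{k}\R[t^kf].
\end{equation*}
Our aim is to estimate $W$.

Let $Q$ be a block of length $H$, and let $Q_i=Q+iH$, $i\in\ZZ$. Put
\begin{equation*}
\pi_Q(t)=\int_Q(\tau-t)^{k-1}\,d\tau,\qquad\omega_Q(t)=\int_{Q\cap\{\tau>t\}}(\tau-t)^{k-1}\,d\tau.
\end{equation*}
Then $\int_QG=\R[\omega_Qf]$. The function $\pi_Q$ is a polynomial of degree $k-1$. The function $\omega_Q$ equals $\pi_Q$ to the left of $Q$ and vanishes to the right of $Q$. Also,
\begin{equation}\label{PiBound}
|\pi_Q(t)|+|\omega_Q(t)|\lesssim H\big(H+\operatorname{dist}(t,Q)\big)^{k-1}.
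\end{equation}

Take the frame of scale $H$ centered at the left endpoint of $Q$, and set
\begin{equation*}
f_i=\pi_Q\one_{Q_i}f,\qquad c_i(T)=\scalprod{\R f_i}{\phi_T}.
\end{equation*}
We also write $f_{\le0}=\sum_{i\le0}f_i$ and $f_{\ge3}=\sum_{i\ge3}f_i$. By \eqref{Vanishing}, $\sum_ic_i(T)=0$.

Now we choose a cut for each packet. Let $i_T=0$ if $|c_0c_1|\le|c_2c_3|$, and let $i_T=2$ otherwise. The product of the two coefficients next to the cut is then controlled by products of coefficients that are not neighbors:
\begin{equation}\label{Cut}
|c_{i_T}c_{i_T+1}|\le|c_0c_1c_2c_3|^{1/2}\le|c_0c_2|+|c_1c_3|.
\end{equation}
Define
\begin{equation*}
\gamma_T=\sum_{i\le i_T}c_i(T)=-\sum_{j>i_T}c_j(T),\qquad L_Q=\sum_T\gamma_T\phi_T,\qquad S_Q=\int_QG-L_Q.
\end{equation*}
Let $M_Q$ be the multiplier with $a_T=1$ if $i_T=2$ and $a_T=0$ if $i_T=0$. The \emph{long part} $L_Q$ can be written in terms of the past or of the future:
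\begin{equation}\label{PastFuture}
L_Q=\R f_{\le0}+M_Q\R[f_1+f_2]=-\R f_{\ge3}-(\mathrm{Id}-M_Q)\R[f_1+f_2].
\end{equation}
The \emph{short part} depends only on the values of $f$ at times close to $Q$:
\begin{equation}\label{Short}
S_Q=\R[(\omega_Q-\pi_Q)\one_Qf]-M_Q\R[\pi_Q\one_{Q_1\cup Q_2}f].
\end{equation}
Put $S^H=\sum_QS_Q$ and $L^H=\sum_QL_Q$, where $Q$ runs over the blocks of length $H$. These series converge uniformly, and $W=S^H+L^H$ for every $H$.

We record the main property of the cuts. Expand $|\gamma_T|^2=-\sum_{i\le i_T<j}c_i\overline{c_j}$. The pairs with $i\le0$ and $j\ge3$ occur for every $T$, and we sum them over $v$ by \eqref{Frame}. In each remaining pair, one of the indices is $1$ or $2$. The only pair of neighbors is estimated by \eqref{Cut}. Therefore, for every $\theta$,
\begin{equation}\label{Key}
\sum_v|\gamma_{\theta,v}|^2\le\big|\scalprod{\varphi_\theta^2\R f_{\le0}}{\R f_{\ge3}}\big|+2\sum_{i=1,2}\ \sum_{|j-i|\ge2}\ \sum_v|c_i(\theta,v)\,c_j(\theta,v)|.
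\end{equation}
The inner sum on the right is of the form \eqref{Absolute} with $I=Q_i$ and $I'=Q_j$.

\subsection{Estimates of the two parts}
We freeze the multipliers $M_Q$, and let $S^H[g]$ be the sum of the expressions \eqref{Short} with $g$ in place of $f$. This operator is linear in $g$. Lemma~\ref{ST} and \eqref{PiBound} give
\begin{equation}\label{ShortBounds}
\|S^H[g]\|_\infty\lesssim H^k\|g\|_1,\qquad\|S^H[g]\|_2\lesssim H^k\|g\|_p,\quad1\le p\le p_*.
\end{equation}

\begin{St}\label{Long}
Let $A(t)=\|f(\cdot,t)\|_p$. Then
\begin{equation*}
\|L^H\|_2^2\lesssim\iint_{|t-t'|\ge H}|t-t'|^{2k-\beta_p}A(t)A(t')\,dt\,dt'.
\end{equation*}
\end{St}
\begin{proof}
For blocks $Q$ and $Q'$, let $\mathcal I(Q,Q')$ be the integral of
\begin{equation*}
H^2|t-t'|^{2k-2-\beta_p}A(t)A(t')
\end{equation*}
over the pairs $(t,t')$ such that $|t-t'|\ge H$ and both blocks lie within $10|t-t'|$ of $t$.

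Sum \eqref{Key} over $\theta$ and apply Lemma~\ref{Dispersion} to each pair of blocks $Q_i,Q_j$ that occurs there. By \eqref{PiBound}, we get $\|L_Q\|_2^2\le\sum_T|\gamma_T|^2\lesssim\mathcal I(Q,Q)$.

Now let $Q'=Q_j$ with $j\ge3$. Use the first formula in \eqref{PastFuture} for $L_Q$ and the second one for $L_{Q'}$. The first involves only the blocks $Q_i$ with $i\le2$, and the second only those with $i\ge j+1\ge4$. Each multiplier is adapted to the block on which it acts. Thus Lemma~\ref{Dispersion} gives $|\scalprod{L_Q}{L_{Q'}}|\lesssim\mathcal I(Q,Q')$. For $j=1,2$ we use the Cauchy--Schwarz inequality instead. Altogether,
\begin{equation*}
\|L^H\|_2^2\lesssim\sum_{Q,Q'}\mathcal I(Q,Q').
\end{equation*}
A given pair $(t,t')$ contributes to $O(|t-t'|^2H^{-2})$ terms of this sum, and the claim follows.
\end{proof}

\subsection{Summation over scales}
The necessity of $\Gamma\ge0$ is proved in Subsection~\ref{s51}. In proving sufficiency, we may increase $q$ and assume $\Gamma=0$. Then
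\begin{equation*}
\kappa_p-2k=\frac n2-\frac nq\ge0,
\end{equation*}
and in particular $p<p_*$. Let $\|f\|_p=1$. If $q=2$, take $H=1$ and apply \eqref{ShortBounds}, Proposition~\ref{Long}, and \eqref{HLS}.

Let $q>2$. Put $\lambda_H=H^{-\frac{n+2}{2p}}$, and let $f^H=f\one_{\{|f|\le\lambda_H\}}$. Since $\|f-f^H\|_1\le\lambda_H^{1-p}$, we have
\begin{equation*}
\|S^H[f-f^H]\|_\infty\le CH^{k+\frac{n+2}{2p'}}=CH^{\frac n{2q}}.
\end{equation*}
By Chebyshev's inequality and \eqref{ShortBounds},
\begin{equation*}
\big|\{|W|>2CH^{\frac n{2q}}\}\big|\lesssim H^{-\frac nq}\big(\|L^H\|_2^2+H^{2k}\|f^H\|_{p_*}^2\big).
\end{equation*}
The function $W$ is supported in a fixed ball, so
\begin{equation*}
\|W\|_q^q\lesssim1+\sum_HH^{\kappa_p-2k}\|L^H\|_2^2+\sum_HH^{\kappa_p}\|f^H\|_{p_*}^2.
\end{equation*}
In the first sum we use Proposition~\ref{Long}. Since $\kappa_p>2k$,
\begin{equation*}
\sum_{H\le|t-t'|}H^{\kappa_p-2k}|t-t'|^{2k-\beta_p}\lesssim|t-t'|^{-\frac2{p'}},
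\end{equation*}
and \eqref{HLS} shows that the first sum is bounded. In the second sum we use the identity $H^{\kappa_pp_*/2}=\lambda_H^{p-p_*}$ and the inequalities $p<p_*\le2$:
\begin{equation*}
\Big(\sum_HH^{\kappa_p}\|f^H\|_{p_*}^2\Big)^{\frac{p_*}{2}}\le\int|f|^{p_*}\sum_{H:\ \lambda_H\ge|f|}\lambda_H^{p-p_*}\lesssim\int|f|^p=1.
\end{equation*}
Thus $\|W\|_q\lesssim1$.\qed

\section{Proof of Theorem~\ref{Below}}\label{S4}
In this section the Hessian of $h$ is definite. Constants may depend on a small parameter $\eps>0$. We define $s\in(0,1]$ by
\begin{equation*}
\frac1s=1+\frac{2}{np'}.
\end{equation*}

\subsection{Refined decoupling}
Fix a frame adapted to an interval $I$. For a small $\delta>0$, the \emph{tube} of the packet $T=(\theta,v)$ is the set
\begin{equation*}
\big\{(y,t)\in\RR^n\times I\ \big|\ |y-v+(t-\tau)\nabla h(\theta)|\le H^{\frac12+\delta}\big\}.
\end{equation*}
We denote it by $T$ as well. Let $u_T(x)=\scalprod{\phi_T}{e_x}$ and $r=p_*'=\frac{2n+4}{n}$. By \eqref{Tube}, $\|u_T\|_{L_r(\RR^n\times I)}\lesssim1$.

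\begin{Th}[{\cite[Theorem 4.2]{GIOW}}]\label{Decoupling}
For any $\eps>0$ there is $\delta\in(0,\eps)$ with the following property. Let $\WW$ be a finite set of packets, $|a_T|=1$, and $\mu\ge1$. If each point of $Y\subset\RR^n\times I$ lies in at most $\mu$ tubes from $\WW$, then
\begin{equation*}
\Big\|\sum_{T\in\WW}a_Tu_T\Big\|_{L_r(Y)}\lesssim H^\eps\mu^{\frac1{n+2}}(\#\WW)^{\frac1r}.
\end{equation*}
\end{Th}
In \cite{GIOW}, the set $Y$ is a union of cubes of side $H^{1/2}$ in a ball of radius $H$, and the packets have comparable norms. The form above follows by dyadic pigeonholing of the norms and by summing the $r$-th powers over balls of radius $H$, since each tube meets $O(1)$ of them. The tails are negligible by \eqref{Tube}.

\begin{Le}\label{Weighted}
Let $g$ be supported in $\RR^n\times I$ with $\|g\|_{p_*}=1$. Put $c_T=\scalprod{\R g}{\phi_T}$ and $\nu(T)=\int_T|g|^{p_*}$. If $H^{-n}\le\lambda\le1$, then
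\begin{equation*}
\Big(\sum_{T:\ \nu(T)\le\lambda}|c_T|^2\Big)^{\frac12}\lesssim H^{3\eps}\lambda^{\frac1{n+2}}.
\end{equation*}
\end{Le}
\begin{proof}
Let $\WW$ be a finite set of packets with $\nu(T)\le\lambda$. For suitable unimodular $a_T$,
\begin{equation*}
\sum_{T\in\WW}|c_T|\le\int|g|\,|u|,\qquad u=\sum_{T\in\WW}a_Tu_T.
\end{equation*}
For $\mu=1,2,4,\dots$, let $Y_\mu$ be the set of points covered by more than $\mu/2$ and at most $\mu$ tubes from $\WW$. Only $O(\log2H)$ of these sets are non-empty. We have $\int_{Y_\mu}|g|^{p_*}\le\min(1,2\lambda\#\WW/\mu)$. Since $p_*\le n+2$, it follows that
\begin{equation*}
\|g\|_{L_{p_*}(Y_\mu)}\le(2\lambda\#\WW/\mu)^{\frac1{n+2}}.
\end{equation*}
By \eqref{Tube}, the $L_r$ norm of $u$ over the part of $\RR^n\times I$ covered by no tube from $\WW$ is $O(H^{-n}(\#\WW)^{1/r})$. H\"older's inequality, Theorem~\ref{Decoupling}, and the identity $\frac1r+\frac1{n+2}=\frac12$ now give
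\begin{equation*}
\sum_{T\in\WW}|c_T|\lesssim H^{2\eps}\lambda^{\frac1{n+2}}(\#\WW)^{\frac12}.
\end{equation*}
So the $j$-th largest of our coefficients is $O(H^{2\eps}\lambda^{1/(n+2)}j^{-1/2})$.

It is also $O(H^Cj^{-1/p_*})$, because \eqref{Tube} and Schur's test give $\|c\|_{\ell_{p_*}}\lesssim H^C$. Use the first bound for $j\le H^{C'}$ and the second for $j>H^{C'}$, with $C'$ large. Since $p_*<2$, summing the squares proves the lemma.
\end{proof}

\subsection{The two-ends estimate}
\begin{St}\label{TwoEnds}
In the setting of Subsection~\ref{s23}, for $1\le p\le p_*$ and any $\eps>0$,
\begin{equation*}
\Big(\sum_\theta|B_\theta(g,g')|^s\Big)^{\frac1s}\lesssim H^\eps(JH)^{-\kappa_p}\|g\|_p\|g'\|_p.
\end{equation*}
\end{St}
\begin{proof}
For $p=1$ we have $s=1$, and the claim follows from Lemma~\ref{Dispersion}. Both $\frac1s$ and $\kappa_p$ are affine functions of $\frac1p$. The multilinear Riesz--Thorin theorem allows target exponents below one (see \cite[Section 7.2]{Grafakos}), so it remains to consider $p=p_*$. In this case $\kappa_p=0$ and $\frac1s-1=\frac1{n+2}$. For bounded $H$ the claim is the Stein--Tomas theorem, so we assume that $H$ is large.

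Let $\|g\|_{p_*}=\|g'\|_{p_*}=1$. Split the packets of the first frame into classes indexed by dyadic numbers $\lambda\in[H^{-n},1]$. The lowest class is defined by $\nu(T)\le H^{-n}$, and the others by $\lambda/2<\nu(T)\le\lambda$. Do the same for the second frame and $g'$, with $\nu'$ and $\lambda'$. There are $O(\log^2H)$ pairs of classes, so it suffices to estimate the part $b_\theta$ of $B_\theta$ that comes from one pair. By Lemma~\ref{Weighted} and the Cauchy--Schwarz inequality,
\begin{equation}\label{EllOne}
\sum_\theta|b_\theta|\lesssim H^{6\eps}(\lambda\lambda')^{\frac1{n+2}}.
\end{equation}

We claim that $|b_\theta|\lesssim H^{-10n}$ for all but $O(H^{n\delta}/(\lambda\lambda'))$ values of $\theta$. If one of the two classes is the lowest, this is trivial, because there are only $O(H^{n/2})$ relevant values of $\theta$. Assume that neither is.

Let $\tau,\tau'$ be the centers of the frames. Consider packets $T$ and $T'$ of the two classes, with positions $v$ and $v'$, whose supports meet $\supp\chi_\theta$. Put
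\begin{equation*}
D=H^{-\frac12}|v-v'+(\tau-\tau')\nabla h(\theta)|,
\end{equation*}
and call the packets \emph{aligned} if $D\le JH^\delta$. On $\supp\chi_\theta$, the vector $(\tau-\tau')\nabla h$ varies by $O(JH^{1/2})$. Hence, for packets that are not aligned, integration by parts gives $|\scalprod{\chi_\theta\phi_T}{\phi_{T'}}|\lesssim_ND^{-N}$. If no pair is aligned, then $|b_\theta|\lesssim H^{-10n}$ by Schur's test.

If $T$ and $T'$ are aligned, then all $(y,t)\in T$ and $(y',t')\in T'$ satisfy
\begin{equation*}
\Big|\nabla h(\theta)+\frac{y-y'}{t-t'}\Big|\lesssim H^{-\frac12+\delta},
\end{equation*}
since $|t-t'|\ge JH$. So the set of pairs of points obeying this inequality has measure at least $\lambda\lambda'/4$ with respect to the probability measure $|g(x)|^{p_*}|g'(x')|^{p_*}\,dx\,dx'$. Each pair of points obeys it for $O(H^{n\delta})$ values of $\theta$. This proves the claim.

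By the claim, \eqref{EllOne}, and H\"older's inequality,
\begin{equation*}
\|b\|_{\ell_s}\lesssim1+\Big(\frac{H^{n\delta}}{\lambda\lambda'}\Big)^{\frac1{n+2}}H^{6\eps}(\lambda\lambda')^{\frac1{n+2}}\lesssim H^{7\eps}.\qedhere
\end{equation*}
\end{proof}

\subsection{Summation over blocks and scales}
Assume $2k<\sigma_p$ and $\|f\|_p=1$. Then
\begin{equation}\label{Numbers}
\kappa_p>2k-\frac1{p'}\ge\frac32,\qquad\frac1{p'}<\frac{n}{2n+4},\qquad p\le2s,\qquad\frac2s-\frac2p<1.
\end{equation}
Indeed, the first inequality gives $p<p_*$, which is the second, and the second implies the other two. Let $\alpha_j$ be the $L_p$ norm of $f$ over the $j$-th block of length $H$. Then $\sum\alpha_j^p=1$. Young's inequality for the sequence $\alpha^s\in\ell_{p/s}$ and the last two inequalities in \eqref{Numbers} give
\begin{equation}\label{Young}
\sum_{i\ne j}\Big(\frac{\alpha_i\alpha_j}{|i-j|}\Big)^s\lesssim1.
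\end{equation}

For a function $F$ on $\RR^n$, put
\begin{equation*}
\mathcal N_H(F)=\sum_{\theta\in H^{-1/2}\ZZ^n}\Big(\int\varphi_\theta^2|F|^2\Big)^s.
\end{equation*}
Clearly $\mathcal N_H\asymp\mathcal N_{2H}$. H\"older's inequality on each cube of side $H^{-1/2}$ shows that
\begin{equation}\label{Holder}
\|F\|_q^2\lesssim H^{\frac n2-\frac nq}\mathcal N_H(F)^{\frac1s},\qquad2s\le q\le2.
\end{equation}
Write $E_H=H^{(2k-\kappa_p+\eps)s}$, with $\eps$ small.

\begin{Le}\label{Diagonal}
$\sum_Q\mathcal N_H(L_Q)\lesssim E_H$, where $Q$ runs over the blocks of length $H$.
\end{Le}
\begin{proof}
We have $\mathcal N_H(L_Q)\lesssim\sum_\theta(\sum_v|\gamma_{\theta,v}|^2)^s$. Apply \eqref{Key} and the subadditivity of $z\mapsto z^s$.

Consider the second term of \eqref{Key}. By Proposition~\ref{TwoEnds} and \eqref{PiBound}, the pair $(i,j)$ contributes at most
\begin{equation*}
CE_H\big(|i-j|^{k-1-\kappa_p}\|\one_{Q_i}f\|_p\|\one_{Q_j}f\|_p\big)^s.
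\end{equation*}
Since $k-1-\kappa_p<-1$, the sum over $i$, $j$, and $Q$ is $O(E_H)$ by \eqref{Young}.

Consider the first term. Let $\tau_Q$ be the common endpoint of $Q_1$ and $Q_2$. The term involves the pairs of times with $t\le\tau_Q-H$ and $t'\ge\tau_Q+H$. For dyadic $D\ge H$, take the pairs with $\max(\tau_Q-t,t'-\tau_Q)\in[D,2D)$. They form two products $I\times I'$ of intervals of length at most $2D$ at distance at least $D$.

We apply Proposition~\ref{TwoEnds} to each product \emph{at the scale $D$}, with identity multipliers. To do so, write $\varphi_\theta^2=\sum_{\theta'}\varphi_\theta^2\varphi_{\theta'}^2$, where $\varphi_{\theta'}$ are the functions of scale $D$. Each $\theta'$ occurs for $O(1)$ values of $\theta$, and the product $\varphi_\theta^2\varphi_{\theta'}^2$ is an admissible function $\chi_{\theta'}$. By \eqref{PiBound}, the contribution of $D$ is at most
\begin{equation*}
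C\big(H^2D^{2k-2-\kappa_p+\eps}\big)^s\,\|f\|_{L_p(\{|t-\tau_Q|\le2D\})}^{2s}.
\end{equation*}
Since $2s\ge p$, the last factor sums over $Q$ to $O(D/H)$. We obtain the bound
\begin{equation*}
CE_H\sum_{D\ge H}(D/H)^{1-s(\kappa_p+2-2k-\eps)}.
\end{equation*}
The series converges for small $\eps$, because $\kappa_p+2-2k>2-\frac1{p'}>\frac1s$ by \eqref{Numbers}.
\end{proof}

\begin{Le}\label{Increment}
$\mathcal N_H(S^{2H}-S^H)\lesssim E_H$.
\end{Le}
\begin{proof}
Let $Q$ be a block of length $2H$ with halves $Q'$ and $Q''$. Since $\int_QG=\int_{Q'}G+\int_{Q''}G$,
\begin{equation*}
X_Q:=S_Q-S_{Q'}-S_{Q''}=L_{Q'}+L_{Q''}-L_Q.
\end{equation*}
We have $S^{2H}-S^H=\sum_QX_Q$. Call two blocks of length $2H$ distant if at least three blocks lie between them. Expanding the square, we get
\begin{equation*}
\mathcal N_H(S^{2H}-S^H)\lesssim\sum_Q\mathcal N_H(X_Q)+\sum_{Q,\tilde Q\text{ distant}}\ \sum_\theta|\scalprod{\varphi_\theta^2X_Q}{X_{\tilde Q}}|^s.
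\end{equation*}
The first sum is $O(E_H)$ by the second formula for $X_Q$ and Lemma~\ref{Diagonal}, applied at the scales $H$ and $2H$.

For the second sum we use the first formula. By \eqref{Short}, $X_Q$ is a sum of $O(1)$ terms $M\R[b\one_If]$. Here $I$ is a block of length $H$ inside $Q\cup(Q+2H)\cup(Q+4H)$, the multiplier $M$ is adapted to $I$, and $|b|\lesssim H^k$. For distant $Q$ and $\tilde Q$, the corresponding blocks $I$ are separated by at least $2H$. Since $\kappa_p>1$, Proposition~\ref{TwoEnds} and \eqref{Young} bound the second sum by $CE_H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Below}]
At $q=2s$ we have $\Gamma=\sigma_p-2k>0$. Smaller values of $q$ follow from this one by H\"older's inequality, so assume $2s\le q<2$.

The function $A$ in Proposition~\ref{Long} decays rapidly, hence $L^H\to0$ in $L_2$ as $H\to\infty$. All our functions are supported in a fixed ball, so in $L_q$ we have
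\begin{equation*}
W=S^1+\sum_H(S^{2H}-S^H).
\end{equation*}
The first term is bounded by \eqref{ShortBounds}. By \eqref{Holder} and Lemma~\ref{Increment},
\begin{equation*}
\|S^{2H}-S^H\|_q^2\lesssim H^{\frac n2-\frac nq+2k-\kappa_p+\eps}=H^{-\Gamma+\eps}.
\end{equation*}
It remains to take $\eps<\Gamma$ and sum over $H$.
\end{proof}

\section{Sharpness}\label{S5}
Here we prove Theorem~\ref{Necessary} and the corollaries. Let $N$ be a large integer, and let $\chi\in C_0^\infty((-\frac12,\frac12))$ be non-negative with $\chi(0)=1$. We will repeatedly use the inequality
\begin{equation}\label{OneTwo}
\|u\|_p\le\|u\|_1^{\frac2p-1}\|u\|_2^{2-\frac2p}.
\end{equation}

\subsection{Waves that focus several times}\label{s51}
\begin{Le}\label{Talbot}
There are a function $g\in C_0^\infty((-\frac12,\frac12))$ and times $t_1,\dots,t_{k+1}$ such that $\|g\|_1\asymp\|g\|_2\asymp1$, $|t_i|\lesssim N^2$, $|t_i-t_j|\gtrsim N^2$ for $i\ne j$, and
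\begin{equation*}
\big\|\mathcal F^{-1}[g(\zeta)e(t_j\zeta^2)]\big\|_{L_1(\RR)}\lesssim N^{\frac12},\qquad j=1,\dots,k+1.
\end{equation*}
\end{Le}
\begin{proof}
Let $P_\alpha(z)=N^{-1/2}\sum_m\chi(m/N)e(\alpha m^2+mz)$. Its norm in $L_2([0,1])$ is comparable to $1$. The system $m_1+m_2=m_3+m_4$, $m_1^2+m_2^2=m_3^2+m_4^2$ has only trivial solutions, so $\int_0^1\int_0^1|P_\alpha(z)|^4\,dz\,d\alpha\lesssim1$. Fix $\alpha\in[0,1]$ such that $P_\alpha$ has bounded $L_4$ norm. By H\"older's inequality, its $L_1$ norm is comparable to $1$. Put
\begin{equation*}
g(\zeta)=\chi(\zeta)P_\alpha(N\zeta),\qquad t_j=\frac{N^2}{4(j+\alpha)}.
\end{equation*}
Only the last assertion needs a proof. Completing the square gives
\begin{equation*}
\int\chi(\zeta)e(t\zeta^2+z\zeta)\,d\zeta=t^{-\frac12}e\Big(-\frac{z^2}{4t}\Big)\chi_t\Big(-\frac z{2t}\Big),
\end{equation*}
where the functions $\chi_t$, $t\ge1$, form a bounded subset of the Schwartz class. Apply this with $t=t_j$ and $z=y+mN$. The coefficient of $m^2$ in the phase becomes $\alpha-N^2/(4t_j)=-j$, which is an integer. Hence
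\begin{equation*}
\big|\mathcal F^{-1}[g\,e(t_j\zeta^2)](y)\big|=(Nt_j)^{-\frac12}\Big|\sum_m\chi\Big(\frac mN\Big)\chi_{t_j}\Big(-\frac{y+mN}{2t_j}\Big)e(-m\omega)\Big|,
\end{equation*}
where $\omega=2(j+\alpha)y/N$. Summation by parts bounds this by
\begin{equation*}
CN^{-\frac12}\big(1+N\operatorname{dist}(\omega,\ZZ)\big)^{-2}\big(1+|y|/N^2\big)^{-2}.
\end{equation*}
The integral of this expression over $y$ is $O(N^{1/2})$.
\end{proof}

\begin{proof}[Proof of items (1) and (2) of Theorem~\ref{Necessary}]
After an affine change of variables, $\Sigma$ coincides near the origin with the graph of $h=h_0+O(|\zeta|^3)$, where $h_0=\sum\pm\zeta_i^2$. Let $F(\zeta)$ be the product of the functions $g(\zeta_i)$, with $\bar g$ in place of $g$ for the minus signs. Choose coefficients $w_j=O(1)$ such that
\begin{equation*}
\sum_jw_jt_j^l=0\quad(l<k),\qquad\sum_jw_jt_j^k=N^{2k}.
\end{equation*}
Let $\eta\in C_0^\infty(\RR)$ equal $1$ on $[-n,n]$. For small $\delta>0$, define
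\begin{equation*}
\hat f(\zeta,\xi_d)=F\Big(\frac\zeta\delta\Big)\eta\Big(\frac{\xi_d}{\delta^2}\Big)\sum_jw_j\,e\Big(t_j\frac{h(\zeta)-\xi_d}{\delta^2}\Big).
\end{equation*}
Then $f\in\Si L_p^k$, and $\|\partial_d^k\hat f\|_{L_q(\Sigma)}\gtrsim(N/\delta)^{2k}\delta^{n/q}$.

Assume that $N^2\delta\le1$ or $h=h_0$. Then the functions $e(t_j\delta^{-2}(h-h_0)(\delta\zeta))$ have bounded derivatives on the unit cube. So, after a smooth cutoff, they are uniformly bounded Fourier multipliers on $L_p$. Parabolic rescaling, Lemma~\ref{Talbot}, and \eqref{OneTwo} give
\begin{equation*}
\|f\|_p\lesssim\delta^{\frac{n+2}{p'}}N^{\beta_p}.
\end{equation*}
Thus \eqref{Main} implies $N^{2k-\beta_p}\lesssim\delta^{-\Gamma}$.

Fixing $N$ and letting $\delta\to0$, we get $\Gamma\ge0$. Taking $\delta=N^{-2}$, we get $2k-\beta_p\le2\Gamma$. For a paraboloid we may fix $\delta$ and let $N\to\infty$, which gives $2k\le\beta_p$.
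\end{proof}

\subsection{The sphere}
Let $n=2m$ and $\xi=(\xi',\xi'')\in\RR^{m+1}\times\RR^m$. Let $\chi_1(\xi')\chi_2(\xi'')$ be a smooth cutoff to a small neighborhood of a point of the sphere at which $\xi''=0$. Put
\begin{equation*}
\hat f(\xi)=\chi_1(\xi')\chi_2(\xi'')\Big(e(N|\xi'|)-e\big(N\sqrt{1-|\xi''|^2}\big)\Big).
\end{equation*}
On the sphere, $\hat f=0$ and $|\nabla\hat f|\gtrsim N|\chi_1\chi_2|$.

The inverse Fourier transforms of both terms have bounded $L_2$ norms. The first decays rapidly away from the sphere $\{|x'|=N,\ x''=0\}$, and the second away from the ball $\{x'=0,\ |x''|\le N\}$. Both sets have unit neighborhoods of volume $O(N^m)$, so $\|f\|_1\lesssim N^{m/2}$. By \eqref{OneTwo}, $\|f\|_p\lesssim N^{\beta_p/2}$. This proves item (3).

\subsection{The hyperbolic paraboloid}
Consider the function of two variables
\begin{equation*}
g(\zeta_1,\zeta_2)=\chi(\zeta_1)\chi(\zeta_2)\sum_{m\in\ZZ}\chi(N\zeta_2-m)\,e(-Nm\zeta_1).
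\end{equation*}
The terms have disjoint supports, so $\|g\|_1\asymp\|g\|_2\asymp1$. Let $|t|\le N$. After multiplication by $e(t\zeta_1\zeta_2)$, each of the $O(N)$ non-zero terms is a character times a function of $(\zeta_1,N\zeta_2-m)$ from a bounded subset of the Schwartz class. Therefore
\begin{equation}\label{Zak}
\big\|\mathcal F^{-1}[g\,e(t\zeta_1\zeta_2)]\big\|_{L_1(\RR^2)}\lesssim N.
\end{equation}
The Poisson summation formula gives
\begin{equation*}
g\,e(N^2\zeta_1\zeta_2)=\chi(\zeta_1)\chi(\zeta_2)\sum_{l\in\ZZ}\hat\chi(l-N\zeta_1)\,e(Nl\zeta_2).
\end{equation*}
This sum has the same structure with the variables interchanged, and its terms with $|l|>N$ decay rapidly. So \eqref{Zak} also holds for $|t-N^2|\le N$.

Let $F$ be the tensor product of $n/2$ copies of $g$, and let $h(\zeta)=\zeta_1\zeta_2+\dots+\zeta_{n-1}\zeta_n$. Take a Schwartz function $\eta$ with $\eta(0)=1$ and $\supp\check\eta\subset[-1,1]$, and put
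\begin{equation*}
\hat f(\zeta,\xi_d)=F(\zeta)\,\eta\big(N(\xi_d-h(\zeta))\big)\Big(1-e\big(N^2(h(\zeta)-\xi_d)\big)\Big).
\end{equation*}
On $\Sigma$ we have $\hat f=0$ and $|\partial_d\hat f|=2\pi N^2|F|$. Moreover,
\begin{equation*}
f(\cdot,t)=\frac1N\Big(\check\eta\Big(\frac tN\Big)-\check\eta\Big(\frac{t-N^2}{N}\Big)\Big)\mathcal F^{-1}[F\,e(th)].
\end{equation*}
By \eqref{Zak} and \eqref{OneTwo}, $\|f\|_p\lesssim N^{\beta_p-1/p'}=N^{\sigma_p}$. This proves item (4).

\subsection{Proofs of the corollaries}
For Corollary~\ref{Failure}, choose $p$ with $k<\sigma_p<k+\frac12$. Then $\beta_p<k+1\le2k$. Since $2k+\frac{n+2}{p'}<2\sigma_p+\frac{n+2}{p'}\le n$, there is $q>1$ with $0<2\Gamma<2k-\beta_p$. Item (1) of Theorem~\ref{Necessary} shows that \eqref{Main} fails.

Corollary~\ref{POne} for $q\ge2$ is a case of Theorem~\ref{Above}. For $q<2$, sufficiency follows from the case $q=2$. Necessity follows from items (2) and (3), because $\beta_1=\frac{d-1}{2}$.

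For Corollary~\ref{Helmholtz}, note that the Schwartz functions in the definition of $\Si L_p^k$ are exactly the functions $f=P^kv$ with $v$ in the Schwartz class. On the sphere, $|\nabla^k\hat f|=c|\hat v|$. Thus \eqref{Main} is equivalent to
\begin{equation*}
\|\hat v\|_{L_q(\Sigma)}\lesssim\|P^kv\|_p.
\end{equation*}
The Hahn--Banach theorem gives the first assertion. If the second were false, the uniform boundedness principle would give this inequality with $d=3$ and $k=p=q=1$. This contradicts item (3) of Theorem~\ref{Necessary}.

\section{Localization}\label{S6}
Cover $K$ by finitely many small pieces. After a rigid motion, each piece is the graph of a function $h_1$ with $h_1(0)=0$, $\nabla h_1(0)=0$, and non-degenerate quadratic Taylor polynomial $h_0$. A rigid motion of the frequency variable does not change $\|f\|_p$.

Let $\rho$ be a smooth cutoff equal to $1$ near the origin, and put $h=h_0+\rho(\zeta/a)(h_1-h_0)$. For small $a$, the Hessian of $h$ is uniformly close to that of $h_0$. So $h$ has the properties required in Section~\ref{S2}, its Hessian is definite if that of $h_0$ is, and $h=h_1$ near the origin. We take $\psi$ supported in the set where $h=h_1$.

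If $\nabla^l\hat f=0$ on $\Sigma$ for all $l<k$, then $\R[t^lf]=0$ for $l<k$, which is \eqref{Vanishing}. Moreover, at the points of $\Sigma$ the symmetric form $\nabla^k\hat f$ vanishes whenever one of its arguments is a tangent vector. Hence $|\nabla^k\hat f|\asymp|\partial_d^k\hat f|$ on our piece. Finally, $\psi\,\partial_d^k\hat f=(-2\pi i)^k\R[t^kf]$ there.

\end{document}
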